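\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title{Polynomial sequences of binomial type from cutting and regluing tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Schneider's theorem that the numbers of non-overlapping placements of weighted figures on a large toroidal grid are given by a polynomial sequence of binomial type. The proof rests on one bijection: for placements of small weight, a torus of side $mn$ can be cut up and reglued into $m^d$ tori of side $n$. The theorem then follows by exchanging $m$ and $n$. No inclusion-exclusion or cluster expansion is needed, and we obtain an explicit bound on how large the torus must be. We also recover Schneider's result on chromatic polynomials of toroidal grids, without using broken circuits.
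\end{abstract}

\maketitle

\section{Introduction}

Polynomials $p_0=1,p_1,p_2,\dots$ are said to be of binomial type when their generating function has the form
\begin{equation}\label{eqpower}
\sum_{k=0}^{\infty}p_k(N)x^k=F(x)^N
\end{equation}
for a fixed power series $F$ with constant term $1$. Up to normalization, these are the sequences at the center of the finite operator calculus of Rota, Kahaner, and Odlyzko \cite{RKO}.

Schneider \cite{Sch} showed that such sequences count placements on tori. For instance, on a large $n\times n$ toroidal board with $N=n^2$ squares, one domino can be placed in $2N$ ways and two non-overlapping dominoes in $2N^2-7N$ ways. These are coefficients of $(1+2x-5x^2+\cdots)^N$. His main theorem says that the same thing happens in every dimension, for every set of connected figures counted by edges \cite[Theorem 4.7]{Sch} or by other positive integer weights \cite[Theorem 5.1]{Sch}.

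Schneider's proof applies inclusion-exclusion over graphs that record which figures overlap, corrects for the symmetries caused by repeated figures, and feeds the result into a formal identity. The shortest alternative that we know of is the Mayer cluster expansion (see \cite[Chapter 5]{FV}). Kong \cite[Lemma 2.2]{Kong} has recently given a compact version of it for dominoes, which adapts to other figures. (He also quotes a polynomiality theorem of his own for general hard-core models, whose proof we have not seen.) In that argument one introduces a variable for every position of every figure, and shows that the logarithm of the generating function involves only connected clusters of overlapping figures. One then lifts these clusters from the torus to the infinite lattice, checks that each has exactly $n^d$ translates, and exponentiates.

Both arguments count non-overlapping placements by studying overlapping ones. We show that this detour can be dropped. Let $Z_n(x)$ be the generating function for non-overlapping placements on the $d$-dimensional torus of side $n$. A few figures on a large torus always leave room to cut between them, and cutting and regluing shows that the three series
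\[
Z_n(x)^{m^d},\qquad Z_{mn}(x),\qquad Z_m(x)^{n^d}
\]
agree in low degrees. So the low coefficients of $Z_n(x)^{1/n^d}$ do not depend on $n$, and this is the theorem. The proof involves no clusters, signs, or symmetry factors. It also explains the exponent in \eqref{eqpower}: as far as light placements can tell, a large torus is a disjoint union of smaller ones.

The ingredients have precedents. Csikv\'ari \cite{Cs} compares matchings in a double cover of a graph with matchings in two disjoint copies of the graph by projecting both to the base, and our comparison is of the same kind. Regluing at the first available place is the device familiar from the Lindstr\"om--Gessel--Viennot lemma \cite{GV}. For dominoes in dimension one, our lemma is a truncation of the composition law for matching polynomials of cycles, which is treated combinatorially in \cite{CGHRS}. We are not aware of an earlier proof of Schneider's theorem along these lines.

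The paper is arranged as follows. Section \ref{definitions} fixes terminology, and Section \ref{main} contains the whole proof. In Section \ref{generalizations}, we read off from the same bijection the results for a fixed multiset of figures and for tori with unequal sides. In Section \ref{chrom}, we treat chromatic polynomials.

\section{Background and Definitions}\label{definitions}

Fix $d\geq1$ and write $\Z_n=\Z/n\Z$. The \textit{toroidal grid graph} $T^d_n$ has vertex set $\Z_n^d$, with two vertices adjacent when they differ by $\pm1$ in one coordinate and agree in the others. We make $\Z^d$ into a graph in the same way.

\begin{definition}
A \textit{figure} $f$ is a finite nonempty subset of $\Z^d$, up to translation. We always use the translate in which the minimum of each coordinate is $0$. The \textit{girth} $g(f)$ is the least $g$ with $f\subseteq\{0,\dots,g\}^d$.
\end{definition}

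\begin{definition}
A \textit{weighted family} is a family $S$ of figures $f$ with positive integer weights $w(f)$, having only finitely many members of each weight. Members need not be connected, and different members may have the same shape. We let $R_k$ be the largest sum of girths of a multiset of members of $S$ of total weight at most $k$.
\end{definition}

There are finitely many such multisets, so $R_k$ is finite. Clearly $R_0\leq R_1\leq\cdots$.

\begin{definition}
A \textit{tile} on $T^d_n$ is a pair $(f,v)$ with $f\in S$ and $v\in\Z_n^d$; it \textit{occupies} the set $v+f$. A \textit{packing} is a set of tiles that occupy pairwise disjoint sets, and its \textit{weight} is the sum of the weights of their figures. We write
\[
Z_n=Z_n(x)=\sum_{P}x^{w(P)},
\]
where the sum is over all packings $P$ of $T^d_n$.
\end{definition}

When $n>2g(f)$, the $n^d$ sets $v+f$ are distinct. So for fixed $k$ and large $n$, the packings of weight $k$ are exactly the non-overlapping placements counted in \cite{Sch}.

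\begin{definition}
A sequence of polynomials $p_0,p_1,\dots$ is of \textit{binomial type} if $p_0=1$ and $\sum_kp_k(N)x^k=\left(\sum_kp_k(1)x^k\right)^N$ for every integer $N\geq0$. (The case $N=0$ says that $p_k(0)=0$ for $k>0$.)
\end{definition}

Recall that a power series $A$ with constant term $1$, such as $Z_n$, has powers
\begin{equation}\label{eqbinom}
A^{\alpha}=\sum_{j=0}^{\infty}\binom{\alpha}{j}(A-1)^j\qquad(\alpha\in\mathbb{Q}),
\end{equation}
which obey the usual laws of exponents. Only the terms with $j\leq k$ contribute to the coefficient $[x^k]A^\alpha$. This coefficient is therefore a polynomial in $\alpha$, and it depends only on $A$ modulo $x^{k+1}$. In particular, the polynomials $[x^k]A^N$ form a sequence of binomial type.

\section{Polynomiality and Binomial Type}\label{main}

In this section, we prove Schneider's theorem in the following form.

\begin{theorem}\label{mainthm}
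For every weighted family $S$, there is a polynomial sequence $p_0,p_1,\dots$ of binomial type such that $T^d_n$ has exactly $p_k(n^d)$ packings of weight $k$ whenever $n>R_k$.
\end{theorem}

We need one lemma. The idea is that a torus of side $mn$ can be cut into $m^d$ cubes of side $n$, and each cube can be closed up into a torus of its own. We cut at the first position that damages no tile.

\begin{lemma}\label{cutlemma}
If $n>R_k$ and $m\geq1$, then $Z_{mn}\equiv Z_n^{\,m^d}\pmod{x^{k+1}}$.
\end{lemma}

\begin{proof}
The two sides count packings on two boards: the torus $T^d_{mn}$, and the disjoint union of $m^d$ copies of $T^d_n$. On either board, a vertex has a \textit{residue} in $\Z_n^d$, given by its coordinates modulo $n$.

Let $B=\{0,\dots,n-1\}^d\subset\Z^d$. Given $t\in\Z_n^d$, number the vertices of residue $t$ on each board as $u_1,\dots,u_{m^d}$. Every vertex of the board is then uniquely of the form $u_j+a$ with $a\in B$. Say that $t$ \textit{spares} the tile $(f,u_j+a)$ if $a+f\subseteq B$ in $\Z^d$, and call $t$ a \textit{cut} of a packing if it spares all of its tiles. For a tile $(f,v)$ we have $a\equiv v-t\pmod n$, so
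\begin{equation}\tag{$*$}
\text{the cuts of a packing depend only on the figures and residues of its tiles.}
\end{equation}

Every packing of weight at most $k$ has a cut. Indeed, $t$ spares $(f,v)$ provided that, for each $i$, the coordinate $t_i$ avoids the values $v_i+1,\dots,v_i+g(f)$ modulo $n$. All the tiles together rule out at most $R_k<n$ values of each $t_i$.

Two tiles $(f,u_j+a)$ and $(f',u_{j'}+a')$ that are spared by $t$ overlap if and only if $j=j'$ and the subsets $a+f$ and $a'+f'$ of $B$ meet. This condition is the same on both boards. Hence moving each tile $(f,u_j+a)$ to the tile with the same description on the other board is a bijection between the packings of the two boards that have $t$ as a cut.

This bijection keeps the figure $f$ and the residue $t+a$ of each tile. It therefore preserves the weight and, by $(*)$, the entire set of cuts. So if we fix a linear order on $\Z_n^d$, the two boards have equally many packings of each weight whose \emph{first} cut is $t$. Summing over $t$ proves the lemma.
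\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mainthm}}]
Let $m,n>R_k$. Applying Lemma \ref{cutlemma} twice gives
\[
Z_n^{\,m^d}\equiv Z_{mn}\equiv Z_m^{\,n^d}\pmod{x^{k+1}}.
\]
Raising to the power $1/(mn)^d$, we get $Z_n^{1/n^d}\equiv Z_m^{1/m^d}$. Thus $c_k=[x^k]Z_n^{1/n^d}$ is the same for all $n>R_k$. Put $F=\sum_kc_kx^k$, and note that $c_0=1$. Since $R_k$ is nondecreasing, $Z_n^{1/n^d}$ agrees with $F$ through degree $k$ when $n>R_k$. Hence
\begin{equation}\label{eqmain}
Z_n\equiv F^{n^d}\pmod{x^{k+1}}\qquad\text{for all }n>R_k,
\end{equation}
and the polynomials $p_k(N)=[x^k]F^N$ are as required.
\end{proof}

Theorem \ref{mainthm} contains the weighted statement \cite[Theorem 5.1]{Sch}. Weighting figures by their edges gives \cite[Theorem 4.7]{Sch}, now with an explicit range.

\begin{corollary}\label{edgecor}
Let $S$ be any set, finite or infinite, of connected figures with at least one edge. There is a polynomial sequence $p_0,p_1,\dots$ of binomial type such that, for all $n>k$, the number of packings of $T^d_n$ by figures of $S$ with $k$ edges in total is $p_k(n^d)$.
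\end{corollary}

\begin{proof}
A connected figure with $e$ edges has girth at most $e$. So there are finitely many of them for each $e$, and $R_k\leq k$.
\end{proof}

The one-vertex figure must be left out here, since it would give $2^{n^d}$ packings with no edges. In \cite{Sch} it is excluded by the requirement that weights be positive.

\begin{remark}
The proof computes $p_0,\dots,p_k$ from a single torus. For dominoes on the $3\times3$ torus, we have $Z_3=1+18x+99x^2+\cdots$. Its ninth root begins $1+2x-5x^2$, which gives the example in the introduction.

The range $n>k$ in Corollary \ref{edgecor} cannot be enlarged in general. For dominoes with $d=1$, the usual count of matchings in a cycle gives $p_k(N)=\frac Nk\binom{N-k-1}{k-1}$. For $k\geq2$ we get $p_k(k)=(-1)^{k-1}$, although $k$ dominoes do not fit on $T^1_k$.
\end{remark}

\section{Generalizations}\label{generalizations}

The proof of the main theorem is now complete. In this section, we record some related statements that take little further work.

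\subsection{Fixed multisets of figures}

Introduce an indeterminate $y_f$ for each $f\in S$, and let a packing $P$ contribute $x^{w(P)}\prod_{(f,v)\in P}y_f$ to $Z_n$. Write $\Z[y]$ for the ring of integer polynomials in the $y_f$.

\begin{theorem}\label{markedthm}
With this definition of $Z_n$, congruence \eqref{eqmain} holds for a power series $F$ with constant term $1$ and coefficients in $\Z[y]$.
\end{theorem}

\begin{proof}
The bijection in Lemma \ref{cutlemma} keeps the figure of each tile, so the proof of \eqref{eqmain} applies unchanged over $\mathbb{Q}[y]$. Given $k$, choose $n>R_k$ and integers $r,s$ with $rn^d+s(n+1)^d=1$. Then $F\equiv Z_n^{\,r}Z_{n+1}^{\,s}\pmod{x^{k+1}}$, and the right side has coefficients in $\Z[y]$.
\end{proof}

This yields Schneider's polynomiality theorem \cite[Theorem 3.1]{Sch}.

\begin{corollary}
For every finite multiset $M$ of figures, there is an integer-valued polynomial $p$ such that, for all large $n$, exactly $p(n^d)$ packings of $T^d_n$ have $M$ as their multiset of figures.
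\end{corollary}

\begin{proof}
Let $S$ consist of the distinct figures in $M$, each with weight $1$. Take $p(N)$ to be the coefficient of $x^{|M|}\prod_{f\in M}y_f$ in $F^N$, where the product is taken with multiplicity. By \eqref{eqbinom}, it is an integer combination of the polynomials $\binom Nj$.
\end{proof}

The coefficients of $p$ need not be integers: two copies of the one-vertex figure give $p(N)=\binom N2$.

\subsection{Unequal sides}

The proof of Lemma \ref{cutlemma} treats each coordinate separately. We may therefore take $m$ and $n$ to be vectors, multiplied coordinatewise, and take $B$ to be a box with sides $n_1,\dots,n_d$. The exponents $m^d$ and $n^d$ become $m_1\cdots m_d$ and $n_1\cdots n_d$, and nothing else in Section \ref{main} changes. Thus a torus whose sides $n_1,\dots,n_d$ all exceed $R_k$ has exactly $p_k(n_1\cdots n_d)$ packings of weight $k$, with the same polynomials $p_k$.

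\subsection{Intersection schemas}

Schneider reaches his result through an abstract identity \cite[Theorem 4.5]{Sch}. We have not needed it, but it too has a short proof. It concerns a set of labeled connected graphs $\gamma$ with positive integer weights $w(\gamma)$, finitely many of each weight, and arbitrary complex numbers $a(\gamma)$. It asserts that the polynomials
\[
q_k(N)=\sum_{r\geq0}\frac{N^r}{r!}\sum_{w(\gamma_1)+\dots+w(\gamma_r)=k}a(\gamma_1)\cdots a(\gamma_r)
\]
are of binomial type. If $A=\sum_\gamma a(\gamma)x^{w(\gamma)}$, then the inner sum is $[x^k]A^r$. Hence $\sum_kq_k(N)x^k=\exp(NA)=(\exp A)^N$, which is the assertion.

\section{Application to Chromatic Polynomials}\label{chrom}

Schneider used his theorem to answer a question of Stanley \cite[Exercise 4.82]{St} about the chromatic polynomial of $T^d_n$. The following is his result \cite[Theorem 6.8]{Sch}, again with an explicit range.

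\begin{theorem}\label{chromthm}
There is a polynomial sequence $p_0,p_1,\dots$ of binomial type such that, whenever $n\geq\max(3,k+2)$, the coefficient of $\lambda^{n^d-k}$ in the chromatic polynomial of $T^d_n$ is $(-1)^kp_k(n^d)$.
\end{theorem}

The proof in \cite{Sch} uses broken circuits, and has to reconcile an ordering of the edges of the torus with one on the infinite lattice. Since Theorem \ref{markedthm} lets figures carry signs, we can use the following expansion instead, which involves no ordering.

\begin{theorem}[Whitney \cite{Wh}]\label{whitney}
The chromatic polynomial of a finite graph $(V,E)$ equals $\sum_{A\subseteq E}(-1)^{|A|}\lambda^{c(A)}$, where $c(A)$ is the number of connected components of $(V,A)$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{chromthm}}]
Let $S$ have one member for each finite connected subgraph $H$ of $\Z^d$ with at least one edge, up to translation. Its shape is $V(H)$ and its weight is $w(H)=|V(H)|-1$. The girth of $H$ is at most $w(H)$, so $S$ is a weighted family with $R_k\leq k$. Set $y_H=(-1)^{|E(H)|+w(H)}$ in Theorem \ref{markedthm}, and let $p_k(N)=[x^k]F^N$.

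Let $n\geq\max(3,k+2)$. A tile $(H,v)$ of weight at most $k$ gives a copy $v+H$ of $H$ in $T^d_n$. Conversely, let $K$ be a connected subgraph of $T^d_n$ with between $2$ and $k+1$ vertices. Since $k+1<n$, the $i$th coordinates of its vertices form a proper arc of the cycle $\Z_n$. The product of these arcs induces an ordinary, non-toroidal grid containing $K$. So $K=v+H$ for exactly one tile $(H,v)$ of weight at most $k$, with $v_i$ the first point of the $i$th arc.

For an edge set $A$ of $T^d_n$, the number $n^d-c(A)$ is the sum of $|V(K)|-1$ over the components $K$ that have an edge. Passing to these components is therefore a bijection from the edge sets with $c(A)=n^d-k$ to the packings of weight $k$. The product of the $y_H$ over the packing that corresponds to $A$ is $(-1)^{|A|+k}$. By Theorem \ref{whitney}, the coefficient of $\lambda^{n^d-k}$ is thus $(-1)^k[x^k]Z_n$, which equals $(-1)^kp_k(n^d)$ by Theorem \ref{markedthm}.
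\end{proof}

\section{Acknowledgements}

The theorems reproved here, and the language of figures and girth, are due to Schneider. Theorem numbers in \cite{Sch} refer to the 2012 arXiv version.

\begin{thebibliography}{9}

\bibitem{CGHRS}
G. Cochran, C. Groothuis, A. Herring, R. Rohatgi, and E. Stucky, \textit{A new [combinatorial] proof of the commutativity of matching polynomials for cycles}, arXiv:1810.05889 (2018).

\bibitem{Cs}
P. Csikv\'ari, \textit{Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems}, J. Eur. Math. Soc. \textbf{19} (2017), 1811--1844.

\bibitem{FV}
S. Friedli and Y. Velenik, \textit{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GV}
I. Gessel and G. Viennot, \textit{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Kong}
Y. Kong, \textit{A closed-form nested-sum formula for fixed-size matchings on square tori}, arXiv:2611.39910 (2026).

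\bibitem{RKO}
G.-C. Rota, D. Kahaner, and A. Odlyzko, \textit{On the foundations of combinatorial theory. VIII. Finite operator calculus}, J. Math. Anal. Appl. \textbf{42} (1973), 684--760.

\bibitem{Sch}
J. Schneider, \textit{Polynomial sequences of binomial-type arising in graph theory}, Electron. J. Combin. \textbf{21} (2014), no. 1, \#P1.43; arXiv:1206.6174.

\bibitem{St}
R. P. Stanley, \textit{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Wh}
H. Whitney, \textit{A logical expansion in mathematics}, Bull. Amer. Math. Soc. \textbf{38} (1932), 572--579.

\end{thebibliography}

\end{document}
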